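# Crossover from 1/d to 1/d⁵ exchange between edge spins in a confined Kondo chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled open Kondo chain with two impurity spins next to its end sites is analyzed with error bounds that are uniform in the impurity distance $d$. At strong exchange $J$, edge spins form and couple to the chain through the inverse indirect magnetic exchange $\alpha\propto J^{-3}$. Their spin gap has been predicted to be of order $\alpha^2/d$ for even and $\alpha/d$ for odd chain length. We prove that it is governed by two explicit scaling functions of $\alpha d$. It crosses over from $\alpha^2/(\pi d)$ to $(21\pi^3/80)J^6/d^5$ in even chains, and from $2\alpha/d^2$ to $(3\pi^3/10)J^6/d^5$ in odd chains. We also prove that, for every $J\neq0$, long chains reduce to a two-spin model with a coupling of order at most $d^{-5}$.

## I. Introduction

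Alkaline-earth atoms in optical lattices offer access to Kondo models whose local exchange $J$ far exceeds the hopping [1]. In this regime, local Kondo singlets act as walls for the conduction electrons. Electrons trapped behind a wall form moments, which interact across it by the inverse indirect magnetic exchange (IIME) $\alpha$ [2,3].

Schwabe, Hänsel and Potthoff [4] asked how two such moments couple over a long distance $d$. Using perturbation theory in $\alpha$ and the density-matrix renormalization group (DMRG), they obtained an RKKY model with gap $\propto\alpha^2/d$ for even chains and a central-spin model with gap $\propto\alpha/d$ for odd chains. Their expansion requires $\alpha$ to be small compared with the level spacing. Their data for even chains depart from it as $d$ grows.

Here we solve the problem beyond that restriction. The charging energy of an edge orbital is only $\alpha/4$, so its charge fluctuations must be kept. At energies below $\alpha$, they cancel the leading spin scattering caused by the IIME.

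Several related results are known. A symmetric quadratic pseudogap prevents Kondo screening [5], and local pseudogaps stabilize moments in depleted lattices [6]. Nodes of the Fermi orbital affect the exchange in finite chains [7]. For classical spins on a diamond chain, an $R^{-5}$ law has been found [8] and traced to a scattering amplitude that vanishes at the Fermi energy [9]. The new results here are the crossover functions for strongly coupled quantum spins, their proof with uniform error bounds, and a bound valid at every coupling.

Our tools are adapted from pull-through and compactness arguments of field theory [10], complex-energy pseudomodes [11], and spin-reflection positivity [12].

## II. Two-impurity model and results

With the hopping as energy unit, the Hamiltonian is

$$
H=-\sum_{j=1}^{L-1}\sum_\sigma\big(c^\dagger_{j\sigma}c_{j+1\sigma}+\text{H.c.}\big)+J(\mathbf s_2\mathbf S_1+\mathbf s_{L-1}\mathbf S_2). \tag{1}
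$$

The impurities have spin 1/2, and their distance is $d=L-3$. We work in Fock space at zero chemical potential. For odd $L$, the orbital $c_1-c_3+c_5-\dots$ has zero energy and vanishes at both impurity sites. It decouples for all $J$, and we omit it until Sec. VI.

Define

$$
\alpha=\frac{64}{3J^3},\qquad U=\frac\alpha4,\qquad \eta=\sqrt{\frac{\ln J}{J}},
$$

$$
F_+(x)=\int_0^\infty\!\frac{u^4\,du}{(u^2+x^2)^2\cosh^2u},\qquad
F_-(x)=\int_0^\infty\!\frac{u^4\,du}{(u^2+x^2)^2\sinh^2u}.
$$

We say that $H$ *reduces to a two-spin model* if its four lowest states are a singlet and a triplet at half filling, separated from all other states by at least $\text{const}/d$. We then write $J'=E_{\rm triplet}-E_{\rm singlet}$.

**Theorem 1.** Fix any $x_0>0$. For sufficiently large $J$ and all $L$ with $\alpha d\ge x_0$, $H$ reduces to a two-spin model with

$$
J'=\pm\frac{\alpha^2}{\pi d}\,F_\pm\!\Big(\frac{\alpha d}{8}\Big)\,[1+O(\eta)]. \tag{2}
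$$

The upper sign applies to even $L$ and the lower sign to odd $L$. All constants depend on $x_0$ only.

**Theorem 2.** For every $J\ne0$ and all sufficiently large $L$, $H$ reduces to a two-spin model with $|J'|\le C(J)/d^5$.

Below, $C$ and $c_0$ denote positive constants. They depend only on $x_0$ in the setting of Theorem 1, and only on $J$ in that of Theorem 2.

## III. A single edge spin

The central region $3,\dots,L-2$ has modes $a_k$ with $k=\pi n/d$ and $0<n<d$. Their energies are $\varepsilon_k=-2\cos k$, and their amplitudes at site 3 are $v_k=\sqrt{2/d}\,\sin k$.

For odd $L$, we denote the mode $k=\pi/2$ by $a_0$, set $v_0=\sqrt{2/d}$, and exclude this mode from all $k$ sums. For even $L$, we set $v_0=0$. Suppressing spin indices, let

$$
\nu^2=1+v_0^2,\qquad e=\frac{c_1+v_0a_0}{\nu},\qquad c=c_2,\qquad B=c_1+c_3=\nu e+\sum_kv_ka_k .
$$

We first study the one-impurity Hamiltonian

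$$
H_1=H_c+J\,\mathbf s_2\mathbf S_1+V,\qquad V=-\sum_\sigma(c_\sigma^\dagger B_\sigma+\text{H.c.}). \tag{3}
$$

Here $H_c=\sum_{k\sigma}\omega_kb^\dagger_{k\sigma}b_{k\sigma}$ with $\omega_k=|\varepsilon_k|$. The quasiparticle operator $b_k$ equals $a_k$ above the Fermi energy and $a_k^\dagger$ below it. For either parity,

$$
\omega_k\ge 2/d,\qquad \sum_{\omega_k\le\epsilon}v_k^2\le C\epsilon . \tag{4}
$$

Let $\hat H$ be $H_1$ minus its ground-state energy, and let $r(\zeta)=(\hat H+\zeta)^{-1}$. Let $N_\delta$ count the quasiparticles with $\omega_k\le\delta$.

Both theorems rest on the following property. There are $0<a\le\delta\le1$ and a projector $\Pi$ onto one half-filled spin doublet such that

$$
1-\Pi\le \frac{\hat H}{a}+2N_\delta+\frac1{20},\qquad 8\sum_{\omega_k\le\delta}v_k^2\le\frac1{20}. \tag{5}
$$

We prove (5) now at strong coupling, and in Sec. VII for fixed $J$.

### A. Strong coupling

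Let $P$ project onto the local Kondo singlet. Put $H_*=H_c+U(n_e-1)^2$ and $r_*(\zeta)=P(H_*+\zeta)^{-1}$.

**Lemma 1.** In the setting of Theorem 1, $\|r(\alpha)-r_*(\alpha)\|\le C\eta/\alpha$.

*Proof.* A Schrieffer–Wolff transformation with generator $K=\sum_{n=1}^4K_nJ^{-n}$ gives

$$
e^KH_1e^{-K}=H_c+J\,\mathbf s_2\mathbf S_1+\sum_{n=0}^3D_nJ^{-n}+O(J^{-4}),\qquad [D_n,P]=0 .
$$

The term $D_n$ has degree $n+1$ in $V$ and $H_c$, and $H_c$ enters only through commutators. Hence $K_n$ and $D_n$ are polynomials of bounded degree in $\mathbf S_1$, $c$, $e$, $\sum_k\varepsilon_k^mv_ka_k$ and their adjoints. Their norms and the remainder bound are therefore uniform in $L$.

The block $P=0$ lies at least $3J/4-C$ above the ground state. In the singlet block, $D_0=0$ and $D_1=-\frac43PV^2P=-\frac83$.

Now normal-order $D_2J^{-2}+D_3J^{-3}$ with respect to the $b_k$. By spin, charge and particle-hole symmetry, the fully contracted part is a constant plus $U'(n_e-1)^2$. A term quartic in $e$ needs four factors of $V$, each contributing its $e$ part. Thus $U'$ can be read off from the isolated cluster $(\mathbf S_1,c,e)$.

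Put $\Delta=3J/4$. Measured from $-\Delta$, the lowest cluster energies with one and two electrons solve

$$
E=-\frac{\nu^2}{\Delta-E},\qquad E=-\frac{\nu^2}{\Delta-E-3\nu^2/(J-E)},
$$

respectively. Their difference at order $J^{-3}$ is $U'=3\nu^4/(\Delta^2J)=\nu^4U$, in agreement with Ref. [3]. Since $1/d\le\alpha/x_0$, we have $U'=U+O(\alpha^2)$.

Every other term has a coefficient $O(J^{-2})$. It ends with an operator $b(f)=\sum f_kb_k$ with $|f_k|\le Cv_k$, or begins with the adjoint of one. Splitting the sum at $\omega_k=\alpha$ and using (4) gives

$$
\|b(f)y\|\le C\sqrt\alpha\,\|y\|+C\sqrt{\ln J}\,\|H_c^{1/2}y\| .
$$

As quadratic forms, these terms are thus bounded by $CJ^{-2}\sqrt{\ln J/\alpha}\,(H_*+\alpha)\le C\eta(H_*+\alpha)$. The $O(J^{-4})$ remainder is $O(\eta\alpha)$ in norm. The ground-state energy therefore shifts by $O(\eta\alpha)$, and a Neumann series together with $e^K=1+O(1/J)$ proves the claim. ∎

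Let $\Pi$ project onto the states with an intact Kondo singlet, $n_e=1$ and no quasiparticles. Let $Q$ project onto those with a broken singlet, or $n_e\ne1$, or a quasiparticle above $\alpha$. Then $1-\Pi\le Q+N_\alpha$, and

$$
Q/5\le1-\alpha r_*(\alpha)\le\hat H/\alpha+C\eta .
$$

This proves (5) for large $J$, with $a=\alpha/5$ and $\delta=\alpha$.

### B. Low-energy excitations

**Lemma 2.** Assume (5). The ground states of $H_1$ form a half-filled doublet, with a gap of at least $\Delta_0=\min(a/5,1/d)$. For a normalized ground state $\psi$, $A\in\{B_\sigma,B^\dagger_\sigma\}$ and $0<s\le a$,

$$
\|r(s)A\psi\|^2\le C\,[a^{-2}+\ln(1/s)] . \tag{6}
$$

*Proof.* We have $[e,H_1]=-\nu c$ and $[a_k,H_1]=\varepsilon_ka_k-v_kc$. Let $e_k=e$ above the Fermi energy and $e_k=e^\dagger$ below it. Then

$$
\tilde b_k=b_k-\frac{v_k}{\nu}e_k\qquad\text{satisfies}\qquad[\tilde b_k,H_1]=\omega_kb_k .
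$$

The coupling $J$ has dropped out of this commutator. For any $y$, $s\ge-1/d$ and $\chi=(\hat H+s)y$, it follows that

$$
b_ky=r(s+\omega_k)\Big[\tilde b_k\chi+\frac{v_k}{\nu}(\hat H+s)e_ky\Big]. \tag{7}
$$

By (4), $\|r(s+\omega_k)(\hat H+s)\|\le1$. Inserting (7) into (5) gives

$$
\|(1-\Pi)y\|^2\le\frac{\langle y,\hat Hy\rangle}{a}+\frac{\|y\|^2}{10}+4\sum_{k\sigma}\frac{\|\tilde b_{k\sigma}\chi\|^2}{(s+\omega_k)^2}. \tag{8}
$$

For a normalized eigenvector with energy $E\le\Delta_0$, take $s=-E$, so that $\chi=0$. Then $\|\Pi y\|^2\ge0.7$. Since $\operatorname{tr}\Pi=2$, there are at most two orthogonal eigenvectors of this kind, and they carry the quantum numbers of $\Pi$. This proves the first claim.

Next take $y=r(s)A\psi$ with $s>0$, where $A$ is $e$, $B$ or an adjoint. Particle-number conservation gives $\Pi y=0$. Also $\langle y,\hat Hy\rangle\le C\|y\|$, so (8) yields

$$
\|r(s)A\psi\|^2\le\frac C{a^2}+C\sum_{k\sigma}\frac{\|\tilde b_{k\sigma}A\psi\|^2}{(s+\omega_k)^2}. \tag{9}
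$$

Equation (7) also gives $\tilde b_k\psi=-(v_k/\nu)\,\omega_k\,r(\omega_k)e_k\psi$. We apply (9) twice.

For $A=e$ or $e^\dagger$, we have $\|\tilde b_kA\psi\|\le2v_k$. Hence $\|r(s)A\psi\|^2\le C(a^{-2}+s^{-1})$.

For $A=B$ or $B^\dagger$, the operator $\tilde b_k$ anticommutes with $A$. The preceding bound then gives $\|\tilde b_kA\psi\|^2\le Cv_k^2(\omega_k^2a^{-2}+\omega_k)$. Equations (9) and (4) imply (6). ∎

### C. Spin-dependent propagator

Let $\psi$ be the spin-up ground state. For orbitals $X$ and $Y$, define

$$
G^\sigma_{XY}(z)=\langle\psi|X_\sigma(z-\hat H)^{-1}Y_\sigma^\dagger+Y_\sigma^\dagger(z+\hat H)^{-1}X_\sigma|\psi\rangle .
$$

Write $M_{XY}=(G^\uparrow_{XY}-G^\downarrow_{XY})/2$ and $M=M_{ee}$.

**Lemma 3.** Property (5) implies $|M(i\omega)|\le C/a$. In the setting of Theorem 1,

$$
M(i\omega)=\frac{U}{U^2+\omega^2}+O\Big(\frac{\eta+|\omega|}{\alpha}\Big). \tag{10}
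$$

*Proof.* The anticommutators in the equations of motion are spin independent and cancel in $M_{XY}$. Thus $zM_{eY}=-\nu M_{cY}$ and $(z-\varepsilon_k)M_{a_kY}=-v_kM_{cY}$, and likewise for the second index. Therefore

$$
M_{BB}=\Big(\nu+\frac{z\gamma(z)}{\nu}\Big)^2M,\qquad\gamma(z)=\sum_k\frac{v_k^2}{z-\varepsilon_k}.
$$

Since $0\le i\omega\gamma(i\omega)\le C|\omega|$, it suffices to treat $M_{BB}$.

Let $\mu$ be the spectral measure of $\hat H$ in the vector $\chi=A\psi$, with $A$ as in Lemma 2. Equation (6) implies $\mu([0,s])\le C(s/a)^{3/2}$ for all $s>0$. Consequently,

$$
\int\frac{d\mu(E)}{E}\le\frac Ca,\qquad\int\frac{s\,d\mu(E)}{E(E+s)}\le\frac{C\sqrt s}{a^{3/2}} .
$$

The first bound proves $|M|\le C/a$. At strong coupling, the second lets us replace $r(\pm i\omega)$ by $r(\zeta)$, where $\zeta=\alpha^2\pm i\omega$. The error is $O(\alpha^{-1/2})$.

Lemma 1 gives $[1-\alpha r_*(\alpha)]\psi=O(\eta)$, and hence $\|Q\psi\|\le C\eta$. Equation (7) gives $\langle N_\alpha\rangle\le C\alpha$. Thus $\psi=\psi_*+O(\eta)$, where $\psi_*$ is the spin-up state in the range of $\Pi$.

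Put $\chi_*=A\psi_*$. By (6) and (4), both $\|r(\zeta)\chi\|$ and $\|r_*(\zeta)\chi_*\|$ are $O(1/\alpha)$. Combining these bounds with Lemma 1, $\|\zeta r(\zeta)\|\le1$, $\|\zeta r_*(\zeta)\|\le1$ and the identity

$$
r(\zeta)-r_*(\zeta)=[1+(\alpha-\zeta)r(\zeta)]\,[r(\alpha)-r_*(\alpha)]\,[1+(\alpha-\zeta)r_*(\zeta)],
$$

we obtain

$$
\langle\chi,r(\zeta)\chi\rangle=\langle\chi_*,r_*(\zeta)\chi_*\rangle+O(\eta/\alpha).
$$

On the right-hand side, the $a_k$ part of $B$ contributes equally to both spins. Up to $O(1)$, the $e$ part contributes $(i\omega+U)^{-1}$ to $G^\uparrow_{BB}$ and $(i\omega-U)^{-1}$ to $G^\downarrow_{BB}$. This gives (10). ∎

## IV. Effective two-spin model

The two impurities share one Fermi sea, so their mutual coupling is not small in operator norm. We replace it exactly by an auxiliary coupling that is small.

### A. Auxiliary modes

The sites $2$ and $L-1$ see the remaining electrons through the $2\times2$ hybridization function

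$$
\Gamma(z)=\frac{\nu^2}{z}+\gamma(z)+g(z)\mathsf X,\qquad \mathsf X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

Here $g$ is the end-to-end propagator of the central region. With $z=2\sin\theta$, and up to an irrelevant sign,

$$
g=\frac{\cos\theta}{\cos d\theta}\quad(L\text{ even}),\qquad g=\frac{\cos\theta}{\sin d\theta}\quad(L\text{ odd}). \tag{11}
$$

Setting $\xi=zg/\nu^2$, we can write

$$
\Gamma=\nu^2(z-\Sigma)^{-1}+\gamma,\qquad\Sigma=\Sigma_0+\Sigma_1\mathsf X,\qquad\Sigma_1=\frac{z\xi}{1-\xi^2},\qquad\Sigma_0=-\xi\Sigma_1 . \tag{12}
$$

This is the hybridization function of two independent copies of (3) whose edge orbitals are linked by the self-energy $\Sigma$.

For $|\mathrm{Re}\,z|\le1/d$ and $|z|\le4$, we have $|\mathrm{Re}\,d\theta|\le1$. Equation (11) then gives

$$
|\xi(z)|\le\frac Cd\,e^{-c_0d|z|}. \tag{13}
$$

For $|z|\ge4$, we have $|g|\le(|z|/2)^{1-d}$. For large $d$, the rational functions $\Sigma_0$ and $\Sigma_1$ therefore vanish at infinity. Their poles lie inside the two convex regions $\{\pm\mathrm{Re}\,z\ge1/d,\ |z|\le4\}$. On the boundaries $\mathcal C_\pm$ of these regions,

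$$
\oint|\Sigma_1|\,|dz|\le Cd^{-3},\qquad\oint|\Sigma_0|\,|dz|\le Cd^{-4}. \tag{14}
$$

By Cauchy's formula, each $\Sigma_j$ is the sum of the two terms

$$
\oint_{\mathcal C_\pm}\frac{d\zeta}{2\pi i}\frac{\Sigma_j(\zeta)}{z-\zeta}=\langle p,(z-Z)^{-1}q\rangle .
$$

Here $Z$ is multiplication by $\zeta$ on $L^2(\mathcal C_\pm)$, and $|p|^2=|q|^2=|\Sigma_j|/2\pi$.

This representation can be made finite dimensional. Let $\mathcal K$ be the closed span of the vectors $Z^nq$. Let $\mathcal K_0\subset\mathcal K$ be the subspace on which all functionals $\langle p,Z^n\,\cdot\,\rangle$ vanish. Both spaces are invariant under $Z$, and the codimension is finite because $\Sigma_j$ is rational. Compressing $Z$, $p$ and $q$ to $\mathcal K\ominus\mathcal K_0$ preserves the function and does not increase the norms. The compressed matrix $Z_\pm$ has Hermitian part $\ge1/d$ or $\le-1/d$, respectively.

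For each entry $(m,m')$ of $\Sigma$ and each spin, introduce fermions $f$ with Hamiltonian $f^\dagger(Z_+\oplus Z_-)f$. Couple them through $e_m^\dagger(p^\dagger f)+(f^\dagger q)e_{m'}$, where $m,m'\in\{\mathrm L,\mathrm R\}$ label the two copies. This defines the non-Hermitian operator

$$
\tilde H(\kappa)=\hat H_{\rm L}+\hat H_{\rm R}+H_f+\kappa V_1+\kappa^2V_0 ,
$$

where $V_1$ contains the off-diagonal entries and $V_0$ the diagonal ones. By (14),

$$
\|V_1\|\le Cd^{-3/2},\qquad\|V_0\|\le Cd^{-2}. \tag{15}
$$

We measure $H_f$ from the state with all $Z_+$ modes empty and all $Z_-$ modes filled. This state is both a left and a right eigenvector. On its orthogonal complement, the Hermitian part of $H_f$ is at least $1/d$.

To compare the spectra of $H$ and $\tilde H(1)$, expand their partition functions in the hopping onto sites $2$ and $L-1$. Both series converge. By Wick's theorem and (12), up to a constant energy shift,

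$$
\mathcal Z/\mathcal Z_{\rm bath}=\tilde{\mathcal Z}/\tilde{\mathcal Z}_{\rm bath}.
$$

Each free bath has exactly two zero-energy orbitals, and its other one-particle energies satisfy $|\mathrm{Re}\,z|\ge1/d$. For the auxiliary bath this follows from $\det(z-\Sigma)=z^2/(1-\xi^2)$ and (13). Each bath partition function thus has the form $16e^{-\beta E_b}(1+\sum_\lambda e^{-\beta\lambda})$ with $\mathrm{Re}\,\lambda\ge1/d$.

Cross-multiply and use the linear independence of exponentials in $\beta$. It follows that the levels of $H$ and $\tilde H(1)$ with real part less than $1/d$ above the lowest coincide, up to a common shift. A uniform Zeeman field only shifts $z$ for each spin, so their $S^z$ values coincide as well.

### B. Exchange coupling

By Lemma 2, the kernel of $\tilde H(0)$ consists of a singlet and a triplet. On its complement, the Hermitian part of $\tilde H(0)$ is at least $\Delta_0\ge\text{const}/d$.

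By (15), the perturbation has norm below $\Delta_0/4$ throughout a complex disk $|\kappa|\le c_0\sqrt d$. In this disk, analytic perturbation theory [13] gives a singlet and a triplet eigenvalue $E_S(\kappa)$, both analytic, with $|E_S|<\Delta_0/4$. All other eigenvalues have real part above $3\Delta_0/4$.

Hence $H$ has exactly one low-lying singlet and one low-lying triplet. Particle-hole symmetry places each at half filling, so $H$ reduces to a two-spin model.

Now change the sign of all fermions in the right copy and of the diagonal $f$ modes, and multiply the two off-diagonal families by $\pm i$. This maps $\tilde H(\kappa)$ to $\tilde H(i\kappa)$, so $E_S$ depends only on $\kappa^4$. Cauchy's estimate for the terms of order $\kappa^8$ and higher gives

$$
E_S(1)=E_S^{(4)}+O\big(d^{-1}(\sqrt d)^{-8}\big)=E_S^{(4)}+O(d^{-5}).
$$

For $\beta\to\infty$, the $\kappa^4$ coefficient of $\langle S|e^{-\beta\tilde H(\kappa)}|S\rangle$ is $-\beta E_S^{(4)}+O(1)$. In its Dyson expansion, each $V_0^2$ term acts on one copy only and is independent of $S$. Particle conservation restricts the $V_1^4$ term to one auxiliary line in each direction. The resulting closed loop gives

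$$
E^{(4)}_S=\text{const}+\int\frac{d\omega}{2\pi}\,\Sigma_1(i\omega)^2\,\langle S|\operatorname{tr}_\sigma G_{\rm L}(i\omega)G_{\rm R}(i\omega)|S\rangle .
$$

Here $G_m$ is the exact $e$ propagator, regarded as an operator on the doublet of copy $m$, whose spin is $\mathbf T_m$. Rotational invariance gives $G_m=G_0+2M\,\boldsymbol\sigma\mathbf T_m$ with a scalar $G_0$. The spin-dependent part of the trace is $8M^2\,\mathbf T_{\rm L}\mathbf T_{\rm R}$, and therefore

$$
J'=\frac4\pi\int_{-\infty}^\infty d\omega\,\Sigma_1(i\omega)^2M(i\omega)^2+O(d^{-5}). \tag{16}
$$

## V. Antiferromagnetic crossover for even L

By (13), $\int|\Sigma_1|^2d\omega\le Cd^{-5}$, and each additional factor $|\omega|$ gains a factor $1/d$. The error in (10) thus contributes $O(\eta\alpha^{-2}d^{-5})$ to (16).

Put $\omega=2\sinh(u/d)$. Equations (11) and (12) give

$$
\Sigma_1(i\omega)^2=\omega^4\,\frac{\cosh^2(u/d)}{\cosh^2u}\,[1+O(1/d)] .
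$$

The integrand decays exponentially in $u$. We may therefore replace $\omega$ by $2u/d$ and $\cosh(u/d)$ by 1, with relative error $O(1/d)$. The main term of (16) becomes

$$
\frac{16U^2}{\pi d}F_+\!\Big(\frac{Ud}2\Big)=\frac{\alpha^2}{\pi d}F_+\!\Big(\frac{\alpha d}8\Big).
$$

For $\alpha d\ge x_0$, this is at least $c_0\alpha^{-2}d^{-5}$. All errors are therefore of relative size $O(\eta)$, which proves Theorem 1 for even $L$.

Since $F_+(0)=1$ and $\int_0^\infty u^4\cosh^{-2}u\,du=7\pi^4/240$, the scaling form has the limits

$$
J'\simeq\frac{\alpha^2}{\pi d}\quad(\alpha d\ll1),\qquad J'\simeq\frac{21\pi^3}{80}\frac{J^6}{d^5}\quad(\alpha d\gg1). \tag{17}
$$

The first limit is the law of Ref. [4]. Beyond the length $8/\alpha=3J^3/8$, the distance exponent changes from 1 to 5, and the coupling dependence changes from $J^{-6}$ to $J^{6}$.

The crossover length is about 47 sites at $J=5$ and 375 sites at $J=10$. This is qualitatively consistent with the DMRG exponents reported in Ref. [4], which are near 1 for $J\ge10$ and reach 1.9 for $J=5$.

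## VI. Ferromagnetic crossover for odd L

For odd $L$, Eq. (11) replaces $1/\cosh^2u$ by $-1/\sinh^2u$. The estimates of Sec. V are unchanged, which completes the proof of Theorem 1.

We have $F_-(x)\simeq\pi/(4x)$ for small $x$, and $\int_0^\infty u^4\sinh^{-2}u\,du=\pi^4/30$. Hence

$$
J'\simeq-\frac{2\alpha}{d^2}\quad(\alpha d\ll1),\qquad J'\simeq-\frac{3\pi^3}{10}\frac{J^6}{d^5}\quad(\alpha d\gg1). \tag{18}
$$

The long-distance amplitudes of odd and even chains have the ratio $-8/7$.

We now restore the decoupled orbital, which is singly occupied at half filling. Its spin combines with the triplet into a quartet and a doublet of exactly equal energy. This explains the degeneracy described as incidental in Ref. [4]. The next level is a doublet at $|J'|$.

The first limit in (18) differs from the central-spin prediction $\propto\alpha/d$, so we check it independently at fixed $L$. The IIME term at each impurity is $\alpha(n-1)^2$ plus a constant, where $n$ is the occupation of $B/\sqrt2$ [3]. To first order in $\alpha$, we average over the Fermi sea of the modes with $\varepsilon_k\neq0$. This leaves

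$$
U\nu^4\big[(n_{e_{\rm L}}-1)^2+(n_{e_{\rm R}}-1)^2\big].
$$

In the physical chain, the two edge orbitals overlap by $w=v_0^2/\nu^2$ in modulus. The triplet has energy zero. On the two lower singlets, the bracket is a sum of two rank-one projectors with overlap $1-2w^2$, so its lowest eigenvalue is $2w^2$. The gap is $2Uv_0^4=2\alpha/d^2$, as in (18).

The central-spin model misses this result because it freezes the edge charges, although exchanging charge with the Fermi orbital costs an energy of order $\alpha$ only. The odd-$L$ DMRG data of Ref. [4] were obtained with an added Hubbard interaction of 0.05 to 0.25. That term exceeds $\alpha$ for $J\ge10$ and destroys the exact decoupling. Those data therefore do not test Eq. (18).

## VII. Arbitrary exchange coupling

Given (5) with $a$ independent of $d$, Theorem 2 follows from Sec. IV and the bound $|M|\le C/a$. It remains to prove (5) for fixed $J\neq0$.

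Let $H_\infty$ be the model (3) with $\nu=1$ and a continuum of modes $0<k<\pi$, with amplitudes $v(k)=\sqrt{2/\pi}\sin k$. Let $\hat H_\infty=H_\infty-\inf\operatorname{spec}H_\infty$. We now take $\Pi$ to be the projector onto the kernel of $\hat H_\infty$, which a priori might be trivial.

*Uniqueness.* We first show that the ground states of $H_1$ form a single half-filled multiplet, and that the same holds for $H_\infty$ if it has any. The argument adapts Ref. [12].

After a particle-hole transformation of the down spins, a state is a pair $W=W_+\oplus W_-$ of Hilbert–Schmidt operators on the spinless Fock space, one for each value of $S_1^z$. Absorbing a parity sign into $W_+$, the Hamiltonian acts as

$$
W_+\mapsto h_+W_++W_+h_+-\tfrac{|J|}2\,cW_-c^\dagger,\qquad
W_-\mapsto h_-W_-+W_-h_--\tfrac{|J|}2\,c^\dagger W_+c .
$$

Here $h_\pm=h\pm\frac J4(c^\dagger c-\frac12)$, and $h$ is the spinless hopping Hamiltonian. Let $\mathsf q$ be $S_1^z$ plus the spinless particle number measured from half filling. The blocks of $W$ with respect to $\mathsf q$ do not mix. The diagonal blocks describe half filling with $S^z_{\rm tot}=\mathsf q$.

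Every term in the imaginary-time Dyson expansion in the spin flips preserves positivity of $W$. Hence the positive and negative parts of a Hermitian ground state are again ground states.

Let $\mathcal S_+\oplus\mathcal S_-$ be the support of a positive ground state. It contains the support of each Dyson term. Therefore $\mathcal S_\pm$ reduces $h_\pm$, and

$$
c\,\mathcal S_-\subset\mathcal S_+,\qquad c^\dagger\mathcal S_+\subset\mathcal S_- .
$$

Both spaces then reduce $c^\dagger c$, and hence $h$. The two inclusions thus extend to all $e^{ith}ce^{-ith}$. These operators span all annihilators, because $c$ couples to every mode of a bath with nondegenerate spectrum. By irreducibility of the Fock representation, the support is a sum of full eigenspaces of $\mathsf q$.

The positive and negative parts of a Hermitian ground state consequently occupy different eigenspaces of $\mathsf q$. Its diagonal blocks cannot all vanish, which excludes ground states away from half filling. Within one diagonal block, every Hermitian ground state is definite, so no two are orthogonal. There is thus at most one ground state for each $S^z_{\rm tot}$, as claimed.

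For $H_1$, continuity now shows that the ground-state spin is constant on $J>0$ and on $J<0$. It equals 1/2, because the Fermi sea at $J=0$ is nondegenerate.

*Compactness.* Choose $\delta$ to satisfy the second inequality in (5) for all $d$. Let $\mathcal E$ be the spectral projector for $\hat H_\infty\le\delta/4$. Let $\mathcal P$ project onto states without quasiparticles below $\delta/2$. For $\omega_k\ge\delta/2$, the equation of motion of $b(k)$ gives

$$
b(k)\mathcal E=\pm v(k)\int_0^\infty d\tau\,e^{-\tau(\hat H_\infty+\omega_k)}\,c^{(\dagger)}\,e^{\tau\hat H_\infty}\mathcal E .
$$

The right-hand side is norm continuous in $k$. Take a fine partition of this range of $k$. Uniformly on the range of $\mathcal E$, the expected number of quasiparticles orthogonal to its step functions is then arbitrarily small. The states in the range of $\mathcal P$ without such quasiparticles form a finite-dimensional space. Hence $\mathcal{PE}$ is compact.

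The spectral projectors $\mathcal E_\epsilon$ for $0<\hat H_\infty\le\epsilon$ tend strongly to zero as $\epsilon\to0$. By compactness, $\|\mathcal{PE}_\epsilon\|\to0$. For small enough $\epsilon$, we obtain

$$
1-\Pi\le\frac{\hat H_\infty}{\epsilon}+\mathcal E_\epsilon\le\frac{\hat H_\infty}{\epsilon}+2N_{\delta/2}+\frac1{40}. \tag{19}
$$

*Finite chains.* Identify each $a_k$ with the normalized indicator function of the interval of length $\pi/d$ centered at $k$. The compression of $H_\infty$ to these modes is $H_1$, with $\nu$, $\varepsilon_k$ and $v_k$ rescaled by factors $1+O(1/d)$. Step functions approximate every trial state with finitely many quasiparticles, so the ground-state energies converge as $d\to\infty$.

As quadratic forms on the embedded states, we therefore have $\hat H_\infty\le2\hat H+o(1)$. The continuum operator $N_{\delta/2}$ is bounded there by the discrete $N_\delta$. For large $d$, Eq. (19) thus gives the inequality (5) with $a=\min(\epsilon/2,\delta)$. That $\Pi$ acts in a larger space does not affect Sec. III.

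Finally, the derivation of (8) did not use the rank of $\Pi$. It shows that the ground doublet of $H_1$ overlaps $\Pi$. By uniqueness, $\Pi$ projects onto exactly one half-filled doublet. This proves (5), and with it Theorem 2. ∎

## VIII. Conclusions

The strong-coupling exchange between the edge spins is given by Eq. (2) for all distances $d\ge x_0/\alpha$, with a relative error that vanishes uniformly as $J\to\infty$. The RKKY law $\alpha^2/d$ is its short-distance limit for even chains. For odd chains with noninteracting conduction electrons, $2\alpha/d^2$ replaces the central-spin law. Beyond $3J^3/8$ sites, both gaps fall as $J^6/d^5$.

The two-spin description also holds at intermediate coupling, where it was thought to fail [4]. A $1/d$ law cannot persist to large distances at any $J$. Outside the strong-coupling regime, we have proved only the upper bound $C(J)/d^5$, not a matching lower bound.

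The proofs use particle-hole symmetry and the absence of interactions among the conduction electrons. How a Hubbard interaction or a trapping potential of order $\alpha$ changes the crossover remains open, and is relevant to experiments in optical lattices.
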